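\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tcw}{tcw}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\best}{best}
\newcommand{\C}{\mathcal{C}}
\newcommand{\MaxR}{\textsc{Max-SRTI}}
\newcommand{\PerR}{\textsc{Perfect-SRTI}}
\newcommand{\Exi}{\textsc{SRTI-Existence}}
\newcommand{\MaxM}{\textsc{Max-SMTI}}
\newcommand{\PerM}{\textsc{Perfect-SMTI}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{.92\linewidth}{#1\\
\emph{Input:} #2\\ \emph{Task:} #3}}\end{center}}

\title{Which Graph Parameters Make Stable Roommates\\
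with Ties and Incomplete Lists Tractable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameterized complexity of \textsc{Stable Roommates with Ties and Incomplete Lists} has so far been determined for one graph parameter at a time. We classify two infinite families of parameters, which together cover those studied by Bredereck, Heeger, Knop, and Niedermeier. Among the hereditary parameters that stay bounded when a vertex is added, exactly those bounding the vertex cover number yield fixed-parameter tractability. Among the immersion-monotone parameters, exactly those bounding the tree-cut width do so for finding some stable matching, a perfect one, or a maximum one in a bipartite graph. For maximum stable matchings in general graphs the boundary lies elsewhere. Under a mild closure condition, the optimal exponent of the running time is linear in the number of vertices that can be mutually highly edge-connected. We also answer the two concrete questions of Bredereck et al. There is a polynomial kernel for the feedback edge number. Under the Exponential-Time Hypothesis, the optimal dependence on the tree-cut width $k$ is $2^{\Theta(k^2)}$, which corrects a previously stated bound of $k^{O(k)}$.
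\end{abstract}

\section{Introduction}

A matching of agents is stable if no two agents would both rather be together than keep their current situation. For strict preferences, stable matchings can be found in polynomial time, in bipartite markets~\cite{GS} as well as in general ones~\cite{Irving}. Applications often require ties and incomplete lists. With these, deciding existence becomes NP-hard in general markets~\cite{Ronn}, and maximizing the size becomes NP-hard in bipartite ones~\cite{MIIMM}. It is thus natural to ask which structure of the \emph{acceptability graph}, whose edges are the possible pairs, restores tractability. We consider the following problem.

\problem{\MaxR}{A graph $G$ and, for each vertex, a ranking with ties of its incident edges.}{Compute a largest stable matching, or report that there is no stable matching.}

In \PerR{} we ask for a perfect stable matching, and in \Exi{} for an arbitrary one. The restrictions of \MaxR{} and \PerR{} to bipartite graphs are called \MaxM{} and \PerM. We refer to these as \emph{the five problems}.

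\paragraph{Related Work.}
Marx and Schlotter~\cite{MS} parameterized \MaxM{} by the number and length of the ties. Adil et al.~\cite{Adil} showed that \MaxR{} is fixed-parameter tractable for the vertex cover number and in XP for treewidth. Gupta et al.~\cite{GSZ} proved W[1]-hardness for treewidth.

Our starting point is the work of Bredereck et al.~\cite{BHKN}. They extended this hardness to treedepth and to the disjoint paths modulator number, and they gave an FPT-algorithm for the feedback edge number. For tree-cut width they found that \MaxR{} is W[1]-hard, while the other four problems are fixed-parameter tractable. They asked for a polynomial kernel for the feedback edge number, for the optimal dependence on tree-cut width, and for the complexity under further parameters.

\MaxR{} was later shown to be fixed-parameter tractable for edge-cut width~\cite{Brand} and slim tree-cut width~\cite{GK}. Other recent work concerns parameterized approximation~\cite{CRS} and exact exponential algorithms~\cite{MT}. Hardness for lists of length three appears in~\cite{IMO,CIM}, and hardness for almost complete bipartite graphs in~\cite{CH}.

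\paragraph{Our Contributions.}
In the spirit of Grohe's classification of homomorphism problems~\cite{Grohe}, we treat whole families of parameters at once. Table~\ref{tab} gives an overview.

A parameter is \emph{vertex-stable} if deleting a vertex never increases it and adding a vertex keeps it bounded. Examples are treewidth, treedepth, vertex integrity, clique-width, twin-width, and the deletion distance to any hereditary class. We show that within this family nothing beyond the vertex cover number is tractable (Theorem~\ref{thm:vertex}).

Parameters built on edge cuts, such as tree-cut width, the feedback edge number, cutwidth, and carving width, are instead \emph{immersion-monotone}. Carving width is equivalent to treewidth plus maximum degree. For four of the five problems, the boundary within this family is tree-cut width (Theorem~\ref{thm:imm}).

For \MaxR{} the boundary is given by the \emph{hub number}, the number of vertices that can be pairwise joined by arbitrarily many edge-disjoint paths. It determines the optimal exponent up to a constant factor (Theorems~\ref{thm:exponent} and~\ref{thm:max}). Our lower bound here needs a closure condition, which we call robustness; our algorithm does not. In particular, \MaxR{} is fixed-parameter tractable for treewidth plus maximum local edge-connectivity. This subsumes tractability for treewidth plus maximum degree, feedback edge number, edge-cut width, and slim tree-cut width.

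\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Parameter $p$ & Problems & FPT if & Otherwise\\
\midrule
vertex-stable & all five & $p$ bounds vertex cover number & W[1]-hard\\[2pt]
immersion-monotone & all but \MaxR & $p$ bounds tree-cut width & para-NP-hard\\[2pt]
immersion-monotone & \MaxR & $p$ bounds tree-cut width and its & W[1]-hard\\
and robust & & levels have hub number $O(1)$ & \\
\bottomrule
\end{tabular}
\caption{The classification. For the two bipartite problems, the condition in the first row refers to bipartite graphs only.}\label{tab}
\end{table}

Finally, we settle the two concrete questions from~\cite{BHKN}. All five problems have polynomial kernels for the feedback edge number (Theorem~\ref{thm:kernel}). For tree-cut width $k$, the full version of~\cite{BHKN} states a dependence of $k^{O(k)}$ for \PerR{} and \Exi{} and asks whether $2^{O(k)}$ is achievable. Under the Exponential-Time Hypothesis (ETH) neither is possible, and the optimum is $2^{\Theta(k^2)}$ (Theorems~\ref{thm:lower} and~\ref{thm:tcw}). Fixed-parameter tractability itself is not affected, and we give a short self-contained proof of it.

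\section{Preliminaries}

Graphs are finite and simple, $n$ denotes the number of vertices, and $[d]=\{1,\dots,d\}$. For a vertex set $Y$, let $\delta(Y)$ be the set of edges with exactly one endpoint in $Y$. We follow the terminology of~\cite{Cygan}, except that functions of the parameter, in algorithms and in reductions, need not be computable. ETH yields an $\varepsilon>0$ such that neither \textsc{3-SAT} with $N$ clauses nor \textsc{3-Coloring} with $N$ vertices can be solved in $O(2^{\varepsilon N})$ time~\cite{IPZ}.

\subsection{Profiles and Preferences}

Each agent $v$ gives each incident edge $e$ a rank $\rk_v(e)\in[n]$, where smaller is better. In preference lists such as $v\colon a\succ b$ we name edges by their other endpoints. An agent is \emph{indifferent} if all its edges have the same rank. The sides of a bipartite instance are called men and women.

Given a matching, $v$ is \emph{content} with $e$ if $v$ is matched by an edge $f$ with $\rk_v(f)\le\rk_v(e)$. An edge \emph{blocks} if neither endpoint is content with it, and the matching is \emph{stable} if no edge blocks. Hardness of \PerM{} implies hardness of \PerR, \MaxM, and \MaxR{} on the same graphs. So for all five problems it suffices to give reductions to \PerM{} and \Exi.

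To \emph{force} an agent $v$, we add agents $v'\colon v''\succ v$ and $v''\colon v\succ v'$, and append $v'\succ v''$ to the list of $v$. This device is standard; see, e.g.,~\cite{BHKN}.

\begin{observation}\label{obs:force}
After forcing $v$, the stable matchings are exactly the sets $M\cup\{v'v''\}$, where $M$ is a stable matching of the old instance that matches $v$.
\end{observation}
\begin{proof}
If $v$ has no partner outside the triangle, then some agent of the triangle is unmatched. It blocks with the agent of the triangle that ranks it first among the three. If $v$ has such a partner, then $v$ is content with both new edges, and $v'v''$ must be matched.
\end{proof}

Our algorithms work with \emph{labelings}. A labeling gives each edge either the label \emph{matched} or one of its two endpoints as its label. It is \emph{valid at $v$} if at most one edge at $v$ is matched and $v$ is content with every edge labeled $v$. For the perfect variants we also require that $v$ be matched. The stable matchings (respectively, the perfect stable matchings) are exactly the sets of matched edges of labelings that are valid everywhere.

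A \emph{solution on $Y$} is a labeling of the edges having an endpoint in $Y$ that is valid at all vertices of $Y$. Its \emph{trace} is its restriction to $\delta(Y)$. Its \emph{size} is the number of matched edges inside $Y$.

\subsection{Structural Graph Parameters}

A parameter $p$ maps graphs to natural numbers. Its \emph{levels} are the classes $\{G: p(G)\le\ell\}$. It \emph{bounds} a parameter $q$ if $q$ is bounded on every level of $p$.

\begin{definition}
A parameter $p$ is \emph{vertex-stable} if there is a nondecreasing function $g$ such that $p(G-v)\le p(G)\le g(p(G-v))$ for all $G$ and $v\in V(G)$.

A graph $H$ is an \emph{immersion} of $G$ if there is an injection $V(H)\to V(G)$ and a map of the edges of $H$ to pairwise edge-disjoint paths of $G$ joining the images of their endpoints. A parameter $p$ is \emph{immersion-monotone} if $p(H)\le p(G)$ whenever $H$ is an immersion of $G$.
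\end{definition}

A \emph{tree-cut decomposition} of $G$ is a rooted tree $T$ with pairwise disjoint, possibly empty bags $X_t$ covering $V(G)$. Let $Y_t$ be the union of the bags in the subtree of $t$. The \emph{adhesion} of $t$ is $|\delta(Y_t)|$. To obtain the \emph{torso-size} of $t$, merge the vertices of each component of $T-t$ into one vertex, repeatedly suppress merged vertices of degree at most two, and count the remaining vertices. The \emph{width} is the largest adhesion or torso-size, and $\tcw(G)$ is the least possible width~\cite{Wollan}. In particular, bags have size at most the width.

A child $c$ of $t$ is \emph{light} if $|\delta(Y_c)|\le2$ and all edges of $\delta(Y_c)$ end in $X_t$. Otherwise it is \emph{heavy}. We use the following known facts.
\begin{enumerate}
\item[(F1)] A decomposition of width at most $2\tcw(G)$ can be computed in FPT time~\cite{KOPST}.
\item[(F2)] A decomposition of width $k$ can be transformed in polynomial time into one of width at most $k$ with $O(n)$ nodes, each having at most $2k+1$ heavy children. Moreover, $\tw(G)=O(\tcw(G)^2)$~\cite{GKS}.
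\item[(F3)] Every wall is an immersion of every graph of sufficiently large tree-cut width~\cite{Wollan}, and a topological minor of every graph of sufficiently large treewidth~\cite{RS}. Every planar subcubic graph is a topological minor of some wall.
\end{enumerate}

\section{W[1]-hardness Beyond the Vertex Cover Number}\label{sec:vertex}

We first show that the problems are hard when deleting few agents leaves only isolated edges. We then show that every vertex-stable parameter that does not bound the vertex cover number is small on such instances or on padded versions of them. As in~\cite{GSZ,BHKN}, two agents with opposite lists select a value.

\subsection{The Selection Gadget}\label{sec:selector}

A \emph{selector} for a nonempty set $O$ of options consists of a man $s$, a woman $t$, and a path $s\,p_o\,q_o\,t$ for each $o\in O$. Every perfect matching of the selector \emph{selects} one option $o$: it consists of $sp_o$, $q_ot$, and the edges $p_{o'}q_{o'}$ for $o'\ne o$.

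A \emph{variable} $X$ is a selector for $[d]$ in which $s=s(X)$ gives $p_v$ rank $v$, $t=t(X)$ gives $q_v$ rank $d+1-v$, and all $p_v$ and $q_v$ are indifferent. We also write $X$ for the selected value. Other agents can watch a variable.
\begin{itemize}
\item An agent \emph{watches} the literal $[X\le v]$ through a new edge to $s(X)$, which $s(X)$ gives rank $v$.
\item An agent watches $[X\ge v]$ through a new edge to $t(X)$, which $t(X)$ gives rank $d+1-v$.
\end{itemize}
In both cases the agent of the variable is content with the new edge exactly if the literal is true.

\subsection{The Reduction}

\begin{lemma}\label{lem:matching}
There is a polynomial-time reduction from \textsc{Multicolored Clique} with $k$ colors to \PerM{} such that the output has equally many men and women and becomes a disjoint union of edges after deleting $O(k^2)$ agents.
\end{lemma}
\begin{proof}
Identify each color class with $[d]$. We may assume that every two classes are joined by an edge. For each color $i$, create variables $X_i$ and $\bar X_i$. We add two kinds of \emph{checking} selectors.
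\begin{itemize}
\item For each $i$, take a selector for $[d]$ in which $q_v$ watches $[X_i\ge v]$ and $[\bar X_i\ge d+1-v]$. The list of $q_v$ is $p_v\succ(\text{watched agents})\succ t$.
\item For all $i<j$, take a selector whose options are the edges $o=(v,w)$ between the classes $i$ and $j$. Agent $p_o$ watches $[X_i\le v]$, $[\bar X_i\le d+1-v]$, $[X_j\le w]$, and $[\bar X_j\le d+1-w]$. The list of $p_o$ is $q_o\succ(\text{watched agents})\succ s$.
\end{itemize}
All other agents of checking selectors are indifferent. The graph is bipartite and balanced. Deleting $s$ and $t$ from every selector leaves only the edges $p_oq_o$.

Consider a perfect matching and a checking selector of the second kind. Only its agents $p_o$ have outside neighbors. So $t$ is matched to some $q_o$, every other $q_{o'}$ to $p_{o'}$, and hence $s$ to $p_o$. The first kind is symmetric. Thus all checking selectors are matched internally, and consequently so are the variables.

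Every edge inside a selector has an indifferent endpoint and does not block. The watching agent of an unselected option has its first choice. The watching agent of a selected option is not content with any of its watching edges. Hence the matching is stable exactly if all literals watched by selected options are true.

In that case the first kind of selector gives $X_i+\bar X_i\ge d+1$. The second kind then gives $(X_i,X_j)=(v,w)$ for its selected edge $(v,w)$. So $X_1,\dots,X_k$ is a clique. Conversely, given a clique $v_1,\dots,v_k$, set $X_i=v_i$ and $\bar X_i=d+1-v_i$, and select the vertices and edges of the clique. Then all watched literals of selected options are true.
\end{proof}

The next lemma adapts the reduction to \Exi{} from~\cite{BHKN}.

\begin{lemma}\label{lem:pad}
Let $G$ be a \PerM{} instance with equally many men and women, and let $G'$ be any supergraph of $G$ on the same vertices. One can construct equivalent instances of \PerR{} and of \Exi{} whose graphs arise from $G'$ by adding at most four vertices. The first graph is bipartite if all edges of $G'$ join men to women.
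\end{lemma}
\begin{proof}
Add a woman $u$ adjacent to all men, and a man $t$ adjacent only to $u$, whom $u$ ranks last. Every old agent ranks its edges of $G$ first and as before, then $u$ if it is a man, and then its edges of $G'$ outside $G$. For \Exi, also force $t$.

In both instances, every feasible matching contains $ut$. So every man must be content with his edge to $u$, which means that he is matched by an edge of $G$. This yields a perfect matching of $G$, which must be stable in $G$. Conversely, under a perfect stable matching of $G$ all old agents are content with all new edges.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $p$ be vertex-stable. If $p$ bounds the vertex cover number, then \MaxR, \PerR, and \Exi{} are fixed-parameter tractable for $p$. Otherwise all three are W[1]-hard for $p$. The same holds for \MaxM{} and \PerM{} when the condition is restricted to bipartite graphs.
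\end{theorem}
\begin{proof}
Tractability is due to Adil et al.~\cite{Adil}. Suppose that some level $\ell$ has unbounded vertex cover number. Then its graphs contain arbitrarily large matchings $a_1b_1,a_2b_2,\dots$. By Ramsey's theorem we may assume that the adjacencies between $\{a_i,b_i\}$ and $\{a_j,b_j\}$ are the same for all $i<j$.

If the $a_i$ or the $b_i$ are pairwise adjacent, we find a large clique. If not, but there are edges $a_ib_j$ with $i\neq j$, then one half of the $a_i$ and the other half of the $b_j$ induce a large biclique. Otherwise the matching is induced. Since levels are hereditary, level $\ell$ contains all cliques, all balanced bicliques, or all disjoint unions of edges.

Take the instance $G$ from Lemma~\ref{lem:matching}. Apply Lemma~\ref{lem:pad} with $G'$ complete, complete bipartite, or equal to $G$, respectively. The result arises from a graph of level $\ell$ by adding $O(k^2)$ vertices. So its parameter is bounded by a function of $k$.

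For the bipartite problems we apply the argument to the bipartite graphs of level $\ell$. Then cliques do not occur, and the instance we construct is bipartite.
\end{proof}

\section{Hardness on Subcubic Graphs and a Lower Bound for Tree-cut Width}

We need one reduction that is both of linear size and planarity-preserving.

\begin{lemma}\label{lem:cubic}
From a 3-CNF formula with $N$ clauses one can construct, in polynomial time, equivalent instances of \PerM{} and \Exi{} with $O(N)$ agents and maximum degree three. They are planar if the incidence graph of the formula is planar.
\end{lemma}
\begin{proof}
By repeating literals we may assume that each clause has exactly three.

\emph{Step 1: Perfect matching with conflicts.} We build a bipartite graph $H$ together with some pairs of edges, called conflicts. A variable with $r$ occurrences becomes a cycle of length $2r+2$, whose two perfect matchings stand for the two truth values. Each occurrence gets its own edge of the cycle, taken from the matching that makes the literal false.

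A clause becomes a ladder with paths $u_1u_2u_3u_4$ and $v_1v_2v_3v_4$ and rungs $u_iv_i$. The rungs $u_2v_2$ and $u_3v_3$ are in conflict. For $j\in[3]$, the edge $u_ju_{j+1}$ is in conflict with the edge of the $j$th literal.

The conflict between the rungs excludes exactly the perfect matching consisting of all four rungs. The other perfect matchings of the ladder use the edges $u_ju_{j+1}$ for $j$ in $\{1\}$, $\{2\}$, $\{3\}$, or $\{1,3\}$. Hence $H$ has a perfect matching containing no conflicting pair exactly if the formula is satisfiable.

Each edge lies in at most one conflict. In the planar case, order the occurrences and literals according to the embedding. Then all conflicts can be drawn as disjoint curves that cross no edge.

\emph{Step 2: \PerM.} Replace each edge $e=xy$ of $H$, with $x$ the man, by a path $x\,w_1\,m_1\,w_2\,m_2\,y$. Perfect matchings correspond to perfect matchings, and $e$ is used exactly if $w_2(e)$ is matched to $m_1(e)$. We set $w_1\colon x\succ m_1$ and $w_2\colon m_2\succ m_1$. All other agents so far are indifferent.

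For each conflict $\{e,f\}$, add a cycle $a\,b\,a'\,b'$ with indifferent women $b,b'$ and men
\[
a\colon b\succ w_2(e)\succ b',\qquad a'\colon b\succ w_2(f)\succ b'.
\]
The agents $w_2(e)$ and $w_2(f)$ rank their new neighbor between $m_2$ and $m_1$. The graph is bipartite and subcubic. It stays planar if each new cycle is drawn along the curve of its conflict.

In a perfect matching, $b$ and $b'$ are matched to $a$ and $a'$. The edges of the paths and cycles have an indifferent endpoint and do not block. The edge $aw_2(e)$ blocks exactly if $a$ is matched to $b'$ and $e$ is used, and similarly for $a'$ and $f$. So the cycle can be matched stably unless both $e$ and $f$ are used.

\emph{Step 3: \Exi.} The agents of the forms $m_1,m_2,b,b'$ have degree two. To each such agent $v$, attach a path $v\,h\,t$. Let $v$ rank $h$ last, set $h\colon v\succ t$, and force $t$. The graph remains subcubic, and planar if it was before.

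In a stable matching $t$ is matched to $h$, so $v$ must be matched to an old neighbor. Each man $x$ of $H$ is matched as well, because he is the first choice of some $w_1$. Thus all cycles $aba'b'$ are matched internally, and all men of the subdivided graph $H$ are matched. That graph is balanced, so we obtain a perfect stable matching of the instance from Step~2. Conversely, every such matching extends to a stable matching of the new instance.
\end{proof}

\textsc{Planar 3-SAT} is NP-hard~\cite{Lichtenstein}. Together with (F3) and the XP-algorithm of~\cite{Adil}, this gives the following.

\begin{corollary}\label{cor:planar}
All five problems are NP-hard on planar subcubic graphs. Hence, for a parameter that is monotone under topological minors, they are in XP if the parameter bounds treewidth, and para-NP-hard otherwise.
\end{corollary}

\begin{theorem}\label{thm:lower}
Unless ETH fails, none of the five problems can be solved in $2^{o(k^2)}n^{O(1)}$ time, even if a tree-cut decomposition of width $k$ is given.
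\end{theorem}
\begin{proof}
Split the vertices of a subcubic graph into at most $\lceil\sqrt n\rceil$ sets of size at most $\lceil\sqrt n\rceil$. Make these sets the bags of the leaves of a star whose center has an empty bag. All adhesions are at most $3\lceil\sqrt n\rceil$, and all torso-sizes are at most $\lceil\sqrt n\rceil+1$. So the instances of Lemma~\ref{lem:cubic} have decompositions of width $O(\sqrt N)$.
\end{proof}

This decomposition also shows where the bound $k^{O(k)}$ in~\cite{BHKN} fails. The count for heavy children there assumes that all but $k$ of the edges leaving them end in the bag of the parent. However, $\Theta(k^2)$ edges may join heavy children to one another.

\section{An Optimal FPT-algorithm for Tree-cut Width}

In this section we match Theorem~\ref{thm:lower} for \Exi, \PerR, and \MaxM. The tables and the use of \textsc{2-SAT}, which goes back to Feder~\cite{Feder}, are taken from~\cite{BHKN}. We replace the case analysis for light children by a single counting constraint. Fix a decomposition of width $k\ge1$ as in (F2).

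\subsection{High-level Idea}

For each node $t$ we compute a table. For each trace on $\delta(Y_t)$, it holds either nothing or a solution on $Y_t$ with that trace. Call a labeling of $G$ a \emph{target} if it is valid everywhere and, in the case of \MaxM, its matching has maximum size. We maintain the following invariant.
\begin{itemize}
\item[($*$)] For every target $\lambda$, the table of $t$ has an entry for the trace of $\lambda$ on $\delta(Y_t)$. For \MaxM, the size of this entry is at least the number of edges that $\lambda$ matches inside $Y_t$.
\end{itemize}
At the root, ($*$) solves the problem.

At a node $t$, only $O(k^2)$ relevant edges do not belong to light children, and we guess their labels. The light children interact only through the ranks at which the agents of $X_t$ are matched. We will see that they impose monotone constraints on pairs of these ranks.

For a light child $c$, let $\best_c$ be the largest size in its table. The \emph{loss} of a trace on $\delta(Y_c)$ is $k+1$ if the table has no entry for it. Otherwise the loss is $0$ for \Exi{} and \PerR. For \MaxM{} it is $\best_c$ minus the size of the entry, capped at $k+1$.

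\begin{lemma}\label{lem:loss}
If ($*$) holds at all children of $t$, then the traces of any target on the light children of $t$ have total loss at most $k$.
\end{lemma}
\begin{proof}
This is immediate from ($*$) except for \MaxM. Write $\OPT$ for the largest size of a stable matching.

We first recall why $\OPT(G-v)\le\OPT(G)$ in bipartite graphs. Say $v$ is a man, and start from a largest stable matching of $G-v$. Every blocking edge then contains the unmatched man $v$. Match him along his best blocking edge, if there is one. Afterwards every blocking edge contains the man who was displaced, and we repeat with him. In each step one woman strictly improves, so the process ends. The size never decreases.

Let $M$ be the matching of the target, and let $m_c$ be the number of its edges inside $Y_c$. Let $G'$ arise from $G$ by deleting $X_t$ and the sets $Y_c$ of all light children $c$. Then
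\[
|M|\ \ge\ \OPT(G-X_t)\ =\ \OPT(G')+\sum_c\OPT(G[Y_c]).
\]
Any solution on a set $Y$ gives a stable matching of $G[Y]$ minus the agents matched across $\delta(Y)$. So its size is at most $\OPT(G[Y])$. This shows $\best_c\le\OPT(G[Y_c])$ and $|M|\le k+\OPT(G')+\sum_c m_c$. Hence $\sum_c(\best_c-m_c)\le k$, and the lemma follows from ($*$).
\end{proof}

\subsection{Details of the Induction Step}

Let $K$ consist of the edges inside $X_t$, the edges of $\delta(Y_t)$, and the edges of $\delta(Y_h)$ for all heavy children $h$. Then $|K|=O(k^2)$. Every other edge at $X_t$ belongs to $\delta(Y_c)$ for a light child $c$.

For $z\in X_t$ we use a variable $R_z\in[n]\cup\{\infty\}$. A finite value is a promise that $z$ is matched at rank at most $R_z$.

\paragraph{Statuses.}
A \emph{status} $\pi$ of a light child $c$ declares each edge of $\delta(Y_c)$ to be \emph{matched}, \emph{covered}, or \emph{uncovered}. A trace \emph{fits} $\pi$ if it has the same matched edges and labels no uncovered edge with its endpoint in $X_t$. Let $\loss_c(\pi)$ be the least loss of a fitting trace. Let $\pi^\circ$ arise from $\pi$ by declaring the matched edges covered.

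A vector $R$ induces a status without matched edges, in which an edge $e$ at $z\in X_t$ is covered exactly if $R_z\le\rk_z(e)$. Let $\ell_c(R)$ be the value of $\loss_c$ at this status. It is nondecreasing in each $R_z$.

For $S\subseteq X_t$ with $|S|\le2$, let $L_S(R)$ be the sum of $\ell_c(R)$ over the light children $c$ for which $Y_c$ has neighborhood $S$. It depends only on the variables $R_z$ with $z\in S$.

\paragraph{The Guesses.}
A light child is \emph{used} if an edge of $\delta(Y_c)$ is matched. At most $k$ light children are used. We try all combinations of the following.
\begin{enumerate}
\item A labeling of $K$ for which all heavy children have table entries.
\item A coloring of the light children with $k$ colors, taken from a perfect hash family of size $2^{O(k)}\log n$~\cite{NSS}. Some member of this family gives the used children distinct colors.
\item For some of the colors, a \emph{profile} describing the used child of that color. It lists, for each of the at most two edges of the child, its endpoint in $X_t$ and its entry in the status $\pi$. It also contains the numbers $\alpha=\loss_c(\pi^\circ)$ and $\beta=\loss_c(\pi)$.
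\item A nonnegative integer $b_S$ for each $S\subseteq X_t$ with $|S|\le 2$.
\end{enumerate}
We keep a guess only if every $z\in X_t$ has at most one matched edge in $K$ and the profiles together (exactly one for \PerR), and if
\begin{equation}\label{eq:budget}
\Lambda:=\sum_S b_S-\sum_{\text{profiles}}\alpha+\sum_{\text{profiles}}\beta\ \le\ k .
\end{equation}
By \eqref{eq:budget}, the $O(k^2)$ numbers $b_S$ sum to at most $k(k+2)$, so there are $2^{O(k^2)}$ choices for them. In total there are $2^{O(k^2)}\log n$ guesses.

\paragraph{Reduction to 2-SAT.}
For each guess we look for a vector $R$ with the following properties.
\begin{enumerate}
\item[(i)] If $z$ has no matched edge in the guess, then $R_z=\infty$. If an edge $e\in K$ at $z$ is matched, then $R_z\ge\rk_z(e)$. If it is labeled $z$, then $R_z\le\rk_z(e)$.
\item[(ii)] $L_S(R)\le b_S$ for all $S$.
\item[(iii)] Every profile has a \emph{witness}. This is a light child of its color that has the prescribed endpoints and the prescribed values $\alpha$ and $\beta$, and each of whose edges $e$, with endpoint $z\in X_t$, satisfies
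\[
R_z\ge\rk_z(e)\text{ if matched},\quad R_z\le\rk_z(e)\text{ if covered},\quad R_z>\rk_z(e)\text{ if uncovered}.
\]
\end{enumerate}

\begin{lemma}\label{lem:2sat}
In polynomial time one can find a vector $R$ satisfying (i)--(iii) or decide that there is none.
\end{lemma}
\begin{proof}
Use Boolean variables $[R_z\le j]$ with the clauses $[R_z\le j]\to[R_z\le j+1]$. Each constraint involves at most two of the $R_z$. Forbidding one value of one variable takes one clause with at most two literals.

Every constraint on two distinct variables is monotone in each of them. For (ii) this is the monotonicity of $\ell_c$. For (iii), the profile fixes the direction of the single inequality on each variable, so the feasible set is a union of equally oriented quadrants. Hence every forbidden pair of values is the corner of a forbidden quadrant. One clause with two literals excludes that quadrant.
\end{proof}

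Given $R$, we assign to each witness the status of its profile, and to every other light child the status induced by $R$. For each light child we take the entry of a fitting trace of least loss. We combine these entries with those of the heavy children and with the labels on $K$. For each trace on $\delta(Y_t)$ we store a largest labeling obtained in this way.

\begin{lemma}\label{lem:step}
This procedure produces only solutions on $Y_t$, and it establishes ($*$) at $t$.
\end{lemma}
\begin{proof}
Let $c$ be a witness with status $\pi$. By (iii), the status induced by $R$ differs from $\pi^\circ$ at most in that some covered edges become uncovered. So $\ell_c(R)\ge\alpha$. By (ii), the light children that are not witnesses therefore have total loss at most $\sum b_S-\sum\alpha$. Thus all light children together have loss at most $\Lambda\le k$. In particular all required entries exist, and no loss is capped.

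It remains to check validity at $z\in X_t$. The number of matched edges at $z$ is correct by the choice of the guess. An edge $e$ labeled $z$ satisfies $R_z\le\rk_z(e)$. So $R_z$ is finite, and by (i) and (iii) the agent $z$ is matched at rank at most $R_z$. Hence $z$ is content with $e$.

Now let $\lambda$ be a target. Let $R_z$ be the rank of the edge that $\lambda$ matches at $z$, or $\infty$ if there is none. Give each light child the status whose matched edges are those of $\lambda$ and whose other edges are covered or uncovered according to $R$. The trace of $\lambda$ fits this status.

Consider the guess that agrees with $\lambda$ on $K$, colors the used children distinctly, records their true profiles, and sets $b_S=L_S(R)$. For a used child, $R$ induces exactly $\pi^\circ$, so $\ell_c(R)=\alpha$. Hence $\Lambda$ is the total loss of these statuses. This is at most the total loss of the traces of $\lambda$, which is at most $k$ by Lemma~\ref{lem:loss}. So the guess is kept, and $R$ satisfies (i)--(iii).

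The procedure therefore finds a solution for this guess, and its trace is that of $\lambda$. Its loss on the light children is at most $\Lambda$. Outside the children it matches as many edges as $\lambda$ does. For \MaxM, the size bound now follows from ($*$) at the children.
\end{proof}

Leaves need no separate treatment, since they are nodes without children. We obtain the following.

\begin{theorem}\label{thm:tcw}
Given a tree-cut decomposition of width $k$, one can solve \Exi, \PerR, \PerM, and \MaxM{} in $2^{O(k^2)}n^{O(1)}$ time.
\end{theorem}

\begin{theorem}\label{thm:imm}
Let $p$ be immersion-monotone. If $p$ bounds tree-cut width, then \Exi, \PerR, \PerM, and \MaxM{} are fixed-parameter tractable for $p$, and \MaxR{} is in XP. Otherwise all five problems are para-NP-hard.
\end{theorem}
\begin{proof}
The first part follows from Theorem~\ref{thm:tcw}, (F1), (F2), and~\cite{Adil}. If some level has unbounded tree-cut width, then by (F3) it contains all planar subcubic graphs, and Corollary~\ref{cor:planar} applies.
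\end{proof}

\section{Max-SRTI and the Hub Number}

It remains to locate the boundary for \MaxR{} among the parameters that bound tree-cut width.

\begin{definition}
Let $c_t(G)$ be the largest size of a vertex set in which every two vertices are joined by $t$ edge-disjoint paths. The \emph{hub number} of a class $\C$ is $\min_t\sup_{G\in\C}c_t(G)$.
\end{definition}

In a tree-cut decomposition of width $k$, vertices in different bags are separated by at most $k$ edges. So $c_{k+1}(G)\le k$, and classes of bounded tree-cut width have a finite hub number.

\subsection{The Algorithm}

\begin{lemma}\label{lem:hubalg}
For every $t\ge1$, \MaxR{} can be solved in $2^{O(t\cdot\tw(G))}\,n^{c_t(G)+O(1)}$ time.
\end{lemma}
\begin{proof}
Compute a Gomory--Hu tree~\cite{GH}, contract its edges of weight at least $t$, and choose a root. This gives a tree-cut decomposition with bags of size at most $c_t(G)$ and adhesions below $t$. The \emph{pieces} of a node $x$ are the components of $G[Y_x]$. Each piece has fewer than $t$ boundary edges. Bottom-up, we compute for each piece and each of its traces a largest solution with that trace.

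A piece $P$ of $x$ consists of $Z=P\cap X_x$ and of some pieces of the children of $x$. Fix a trace on $\delta(P)$. For each $z\in Z$, guess its matched edge or that it has none; there are at most $n^{|Z|}$ guesses. Validity at $z$ then amounts to a set of permitted labels for each single edge at $z$. Edges with no endpoint in $P\setminus Z$ can be checked directly.

It remains to choose one of at most $3^t$ traces for each child piece. These traces must use permitted labels, respect the fixed trace, and agree on the edges between pieces. Subject to this, we maximize the total size. This is a weighted binary constraint satisfaction problem.

Since the pieces are connected and disjoint, the constraint graph is a minor of $G$. A tree decomposition of it of width $O(\tw(G))$ can be found in $2^{O(\tw(G))}n$ time~\cite{Korhonen}. The usual dynamic program over this decomposition takes $3^{O(t\cdot\tw(G))}n^{O(1)}$ time.
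\end{proof}

If $t$ exceeds the maximum local edge-connectivity, then $c_t(G)=1$. This gives the following.

\begin{corollary}
\MaxR{} is fixed-parameter tractable for treewidth plus maximum local edge-connectivity.
\end{corollary}

\subsection{The Gadgets}

A \emph{decoration} of $G$ arises by replacing some vertices of degree two by connected graphs with at most 16 vertices each. The two edges of a replaced vertex are reattached to arbitrary vertices of its replacement. Let $\C^*$ be the class of all decorations of graphs in $\C$. A parameter is \emph{robust} if it is bounded on $\C^*$ for each of its levels $\C$.

Tree-cut width is robust: putting each replacement into the bag of the replaced vertex multiplies the width by at most 16. Cutwidth and carving width are robust as well.

\paragraph{Forced Variables.}
Take a variable from Section~\ref{sec:selector} and force all its agents $p_v$ and $q_v$. Suppose that no watching edge is matched. Then in a stable matching either the variable selects a value and contains $3d+1$ matched edges, or both $s$ and $t$ are unmatched and it contains $3d$ matched edges.

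\paragraph{The Reward Gadget.}
This gadget watches two literals on different variables. It consists of a cycle $a_1b_1a_2b_2a_3b_3$, a path $y'\,y\,w\,w'$, and the edge $a_3y$. The path is borrowed from the gadgets of~\cite{BHKN}. The agents $a_1$ and $a_2$ watch the two literals through edges to agents $h_1$ and $h_2$, and
\[
a_1\colon b_3\succ h_1\succ b_1,\quad a_2\colon b_1\succ h_2\succ b_2,\quad a_3\colon b_3\succ y\succ b_2,\quad y\colon w\succ a_3\succ y'.
\]
The other agents are indifferent. Finally, we force $b_1$, $b_2$, and $b_3$. The gadget has 16 vertices.

\begin{lemma}\label{lem:reward}
In a stable matching, no watching edge of a reward gadget is matched. The gadget can always be matched with seven edges so that no edge touching it blocks. It can be matched in this way with eight edges exactly if $h_1$ and $h_2$ are both content with their watching edges, and never with more.
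\end{lemma}
\begin{proof}
The three forced agents must be matched to $a_1,a_2,a_3$. The cycle and the three triangles thus contribute six edges, and the cycle is in one of two states. No cycle edge blocks, since each $b_j$ ties its two neighbors on the cycle.

In the state $\{a_1b_3,a_2b_1,a_3b_2\}$, the agents $a_1$ and $a_2$ are content with their watching edges, but $a_3$ is not content with $a_3y$. So $y$ must be matched to $w$. This is stable and gives seven edges.

In the state $\{a_1b_1,a_2b_2,a_3b_3\}$, the agents $h_1$ and $h_2$ must be content with the watching edges. Here $a_3$ is content with $a_3y$, so the path can be matched by $y'y$ and $ww'$. This gives eight edges.
\end{proof}

\subsection{The Reduction}

Let $S(c,\mu)$ be the graph consisting of $c$ \emph{hubs} and $\mu$ internally disjoint paths of length two between every two hubs.

\begin{lemma}\label{lem:csp}
There is a polynomial-time reduction from binary constraint satisfaction with $k\ge2$ variables over $[d]$ to \MaxR. Its output has $O(k^2d^2)$ agents and is a decoration of a subgraph of some $S(2k,\mu)$.
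\end{lemma}
\begin{proof}
Create forced variables $X_1,\dots,X_k$. Their agents $s$ and $t$ are the hubs. Consider $i<j$ and a pair $(v,w)$ that is allowed for $(X_i,X_j)$. Identifying literals with their truth values, let
\[
A=[X_i\le v]+[X_i\ge v]=1+[X_i=v],\qquad
\bar A=[X_i\le v-1]+[X_i\ge v+1]=1-[X_i=v].
\]
Define $B$ and $\bar B$ in the same way from $X_j$ and $w$. Then
\[
AB+\bar A\,[X_j\le d]+[X_i\le d]\,\bar B\ =\ 3+[X_i=v]\,[X_j=w].
\]
The left side is a sum of eight products of two literals. We drop the products that contain a threshold outside $[d]$, as they are zero. For each remaining product we add one reward gadget. Let $r$ be the total number of these gadgets.

By Lemma~\ref{lem:reward}, every assignment yields a stable matching of size $k(3d+1)+7r$ plus the number of true products. No stable matching is larger than the best of these. Indeed, a variable that selects no value contributes fewer edges and enables no eighth edge, so giving it any value only increases the count.

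The number of true products is three times the number of allowed pairs plus the number of satisfied constraints. Hence the maximum size tells whether all $\binom k2$ constraints can be satisfied. Finally, each option of a variable and each reward gadget is a connected graph with at most 16 vertices that is joined by one edge each to two different hubs.
\end{proof}

The next lemma is a variant of a standard argument on immersions; compare~\cite{MW}.

\begin{lemma}\label{lem:immerse}
If $\C$ is closed under immersions and has hub number at least $c$, then $S(c,\mu)\in\C$ for all $\mu$.
\end{lemma}
\begin{proof}
Let $\nu=c+\mu c^2$. Take $G\in\C$ with vertices $z_1,\dots,z_c$ that are pairwise joined by $c^2\nu$ edge-disjoint paths. Join an auxiliary vertex to each of $z_2,\dots,z_c$ by $c\nu$ parallel edges. A cut between $z_1$ and this vertex either contains all new edges or separates $z_1$ from some $z_i$. By Menger's theorem, $G$ therefore has a family of pairwise edge-disjoint paths containing $c\nu$ paths from $z_1$ to each other $z_i$.

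By concatenating and shortening these, we get an edge-disjoint family with $\nu$ paths from $z_i$ to $z_j$ for all $i<j$. The paths of one pair have distinct second vertices, since $G$ is simple. So we can pick, pair by pair, $\mu$ paths whose second vertices differ from all $z_i$ and from the second vertices picked before. These second vertices serve as the images of the non-hubs of $S(c,\mu)$.
\end{proof}

\begin{theorem}\label{thm:exponent}
Let $\C$ be closed under immersions, with bounded tree-cut width and hub number $c$. Then \MaxR{} on $\C^*$ can be solved in $O(n^{c+O(1)})$ time. Under ETH there is an absolute constant $\gamma>0$ such that, if $c\ge4$, it cannot be solved on $\C^*$ in $O(n^{\gamma c})$ time.
\end{theorem}
\begin{proof}
Decorating keeps tree-cut width, and hence treewidth, bounded. The new vertices have degree at most 17, and the edge-connectivity between old vertices does not change. So $\C^*$ also has hub number $c$, and Lemma~\ref{lem:hubalg} gives the upper bound.

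For the lower bound, split a \textsc{3-Coloring} instance with $N$ vertices into $k=\lfloor c/2\rfloor$ groups of almost equal size. View each group as a variable with at most $d=3^{\lceil N/k\rceil}$ values, and allow a pair of values if it properly colors the union of the two groups. By Lemmas~\ref{lem:csp} and~\ref{lem:immerse}, we obtain an equivalent instance on a graph of $\C^*$ with $O(k^2d^2)$ agents. A running time of $O(n^{\gamma c})$ thus solves \textsc{3-Coloring} in $O(3^{5\gamma N})$ time. This contradicts ETH for small $\gamma$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $p$ be immersion-monotone. If $p$ bounds tree-cut width and the hub numbers of its levels have a common upper bound, then \MaxR{} is fixed-parameter tractable for $p$. If this condition fails and $p$ is robust, then \MaxR{} is W[1]-hard for $p$.
\end{theorem}
\begin{proof}
Let $c$ be the common bound. Run Lemma~\ref{lem:hubalg} with the least $t$ such that $c_t(G)\le c$, which can be read off the Gomory--Hu tree. Both $t$ and $\tw(G)$ are bounded by a function of $p(G)$.

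If $p$ does not bound tree-cut width, apply Theorem~\ref{thm:imm}. Otherwise, for every $k$ some level has hub number at least $2k$. By Lemma~\ref{lem:immerse} this level contains all subgraphs of all graphs $S(2k,\mu)$. By robustness, $p$ is bounded on their decorations by a function of $k$. So Lemma~\ref{lem:csp} gives a parameterized reduction from \textsc{Multicolored Clique}.
\end{proof}

The graph $S(c,\mu)$ has tree-cut width $O(c)$. Theorem~\ref{thm:exponent} therefore sharpens the W[1]-hardness from~\cite{BHKN}: under ETH, the optimal exponent for tree-cut width $k$ is $\Theta(k)$.

\section{A Polynomial Kernel with Respect to Feedback Edge Number}

Here the maximization problems are read as decision problems with a target size.

\begin{theorem}\label{thm:kernel}
All five problems have polynomial kernels for the feedback edge number~$k$.
\end{theorem}
\begin{proof}
We solve all components that are trees and remove them, adjusting the target size. Let the \emph{core} be what remains after repeatedly deleting vertices of degree one. Let $B$ consist of the vertices of degree at least three in the core, plus one vertex from each component of the core that is a cycle. Let $F$ be the set of core edges incident to $B$. The core has minimum degree two and cycle rank $k$, so $|F|=O(k)$.

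Every component $Y$ of $G-F$ is a tree, and it is of one of two types. Either it avoids $B$ and $|\delta(Y)|=2$, or it contains exactly one vertex $b\in B$ and all edges of $\delta(Y)$ are incident to $b$. For any given trace, dynamic programming over the tree computes in polynomial time the largest size of a solution on $Y$, or finds that there is none.

For the first type there are nine traces. For the second type, consider a trace with a matched edge. Whether it is valid at $b$ follows from the order in which $b$ ranks $\delta(Y)$, and if it is, then the optimum depends only on the matched edge. For a trace without a matched edge, the optimum depends only on the best edge labeled $b$, if there is one. So $O(|\delta(Y)|)$ values suffice for $Y$.

Thus the best extension of any labeling of $F$ can be evaluated in polynomial time from a description with $O(k\log n)$ bits. If $k\le\log n$, we try all $3^{|F|}=n^{O(1)}$ labelings and output a trivial instance. Otherwise the description has $O(k^2)$ bits. Deciding from it whether some labeling of $F$ has a sufficiently good extension is a problem in NP. Each of the five problems is NP-hard by Corollary~\ref{cor:planar}, so we can reduce back to an instance of size $k^{O(1)}$.
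\end{proof}

In contrast, there is no polynomial kernel for tree-cut width, or for treewidth plus maximum degree, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Indeed, the disjoint union of instances of \PerM{} or of \Exi{} is an AND-composition~\cite{Drucker}.

\section{Conclusion}

For vertex-stable parameters, the boundary of fixed-parameter tractability is the vertex cover number. For immersion-monotone parameters it is tree-cut width, except for \MaxR, where the hub number matters as well. A new parameter from one of these families can now be classified by purely graph-theoretic comparisons.

Our classification has two limits. First, the hardness part of Theorem~\ref{thm:max} assumes robustness. Without it one has to understand classes in which the hubs are joined only by very simple gadgets, such as paths. Second, we do not classify parameters outside the two families, for instance arbitrary minor-monotone ones. For robust minor-closed classes of bounded treewidth, we ask whether the optimal exponent is governed by the largest grid that occurs as a minor with every edge replaced by arbitrarily many parallel paths. It also remains open how small the kernel of Theorem~\ref{thm:kernel} can be made.

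\begin{thebibliography}{99}\small
\bibitem{Adil} D.~Adil, S.~Gupta, S.~Roy, S.~Saurabh, and M.~Zehavi. Parameterized algorithms for stable matching with ties and incomplete lists. \emph{Theor. Comput. Sci.} 723, 2018.
\bibitem{Brand} C.~Brand, E.~Ceylan, R.~Ganian, C.~Hatschka, and V.~Korchemna. Edge-cut width: An algorithmically driven analogue of treewidth based on edge cuts. \emph{WG}, 2022.
\bibitem{BHKN} R.~Bredereck, K.~Heeger, D.~Knop, and R.~Niedermeier. Parameterized complexity of stable roommates with ties and incomplete lists through the lens of graph parameters. \emph{ISAAC}, 2019. We refer to the full version on arXiv.
\bibitem{CRS} J.~Chen, S.~Roy, and S.~Simola. FPT-approximability of stable matching problems. arXiv:2508.10129, 2025.
\bibitem{CH} \'A.~Cseh and K.~Heeger. The stable marriage problem with ties and restricted edges. \emph{Discrete Optim.} 36, 2020.
\bibitem{CIM} \'A.~Cseh, R.~W. Irving, and D.~F. Manlove. The stable roommates problem with short lists. \emph{Theory Comput. Syst.} 63, 2019.
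\bibitem{Cygan} M.~Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{Drucker} A.~Drucker. New limits to classical and quantum instance compression. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{Feder} T.~Feder. A new fixed point approach for stable networks and stable marriages. \emph{J. Comput. Syst. Sci.} 45, 1992.
\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.
\bibitem{GKS} R.~Ganian, E.~J. Kim, and S.~Szeider. Algorithmic applications of tree-cut width. \emph{SIAM J. Discrete Math.} 36, 2022.
\bibitem{GK} R.~Ganian and V.~Korchemna. Slim tree-cut width. \emph{IPEC}, 2022.
\bibitem{GH} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \emph{J. SIAM} 9, 1961.
\bibitem{Grohe} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM} 54, 2007.
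\bibitem{GSZ} S.~Gupta, S.~Saurabh, and M.~Zehavi. On treewidth and stable marriage. arXiv:1707.05404, 2017.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{Irving} R.~W. Irving. An efficient algorithm for the ``stable roommates'' problem. \emph{J. Algorithms} 6, 1985.
\bibitem{IMO} R.~W. Irving, D.~F. Manlove, and G.~O'Malley. Stable marriage with ties and bounded length preference lists. \emph{J. Discrete Algorithms} 7, 2009.
\bibitem{KOPST} E.~J. Kim, S.~Oum, C.~Paul, I.~Sau, and D.~M. Thilikos. An FPT 2-approximation for tree-cut decomposition. \emph{Algorithmica} 80, 2018.
\bibitem{Korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS}, 2021.
\bibitem{Lichtenstein} D.~Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11, 1982.
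\bibitem{MIIMM} D.~F. Manlove, R.~W. Irving, K.~Iwama, S.~Miyazaki, and Y.~Morita. Hard variants of stable marriage. \emph{Theor. Comput. Sci.} 276, 2002.
\bibitem{MS} D.~Marx and I.~Schlotter. Parameterized complexity and local search approaches for the stable marriage problem with ties. \emph{Algorithmica} 58, 2010.
\bibitem{MW} D.~Marx and P.~Wollan. Immersions in highly edge connected graphs. \emph{SIAM J. Discrete Math.} 28, 2014.
\bibitem{MT} S.~Miyazaki and S.~Tamaki. A single-exponential time algorithm for the maximum-cardinality weakly stable matching problem with ties and incomplete lists. arXiv:2610.39764, 2026.
\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. \emph{FOCS}, 1995.
\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.
\bibitem{Ronn} E.~Ronn. NP-complete stable matching problems. \emph{J. Algorithms} 11, 1990.
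\bibitem{Wollan} P.~Wollan. The structure of graphs not admitting a fixed immersion. \emph{J. Combin. Theory Ser. B} 110, 2015.
\end{thebibliography}

\end{document}
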